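\documentclass[10pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{\Large A short proof of the structure theorem\\ for mean equicontinuous group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuhrmann, Gröger and Lenz showed that an action of a locally compact
$\sigma$-compact amenable group on a compact metric space is mean
equicontinuous exactly when it is a topo-isomorphic extension of its maximal
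equicontinuous factor. We give a short and elementary proof in the same
generality. The measurable inverse of the factor map is constructed directly, as
a limit of maps with finitely many values, by means of Fubini's Theorem and
Fatou's Lemma. The converse is a compactness argument. We need no disintegration,
no relative product, no ergodic decomposition and no ergodic theorem.
\end{abstract}

\section{Introduction}

Every group action on a compact metric space has a largest factor on which the
group acts by isometries, its maximal equicontinuous factor. Many classes of
systems of low complexity can be described by how little is lost in passing to
this factor. One natural requirement is that no invariant measure should notice
the loss. For amenable groups, this requirement has a purely metric counterpart,
mean equicontinuity: orbits which start close to each other stay close on
average. The present note is about the proof of this equivalence.

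Mean equicontinuity goes back, under another name, to Fomin \cite{Fom51} and
Auslander \cite{Aus59}. For minimal $\Z$-actions, the equivalence is due to
Downarowicz and Glasner \cite[Theorem~2.1]{DG16}, one direction being implicit
in the work of Li, Tu and Ye \cite[Theorem~3.8]{LTY15}. Qiu and Zhao
\cite[Theorem~4.3]{QZ20} treated single maps without minimality. The general
result is the main theorem of Fuhrmann, Gröger and Lenz
\cite[Theorem~1.1]{FGL22}.

Since then, the theorem has been extended in several directions. Hauser
\cite{Hau24} obtained a version for arbitrary factor maps between actions of
countable amenable groups. Finite-to-one analogues are the subject of
\cite{BHJ24,Liu26}, and Hauser and Liu \cite{HL26} describe the maximal mean
equicontinuous factor. Our aim is not a further extension, but a proof of the
original theorem which uses only basic measure theory.

\subsection{Notation and definitions}

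Throughout, $G$ is a locally compact $\sigma$-compact amenable group with left
Haar measure $m$, and $|F|=m(F)$. A \emph{Følner sequence} is a sequence $(F_n)$
of compact subsets of $G$ of positive measure with
$|gF_n\triangle F_n|/|F_n|\to0$ for each $g\in G$. Amenability means that such a
sequence exists.

A \emph{system} $(X,G)$ is a jointly continuous action of $G$ on a compact metric
space $(X,d)$. On $X\times X$ we use the diagonal action. Measures on these spaces
are Borel probability measures, and we write $\mu(\varphi)=\int\varphi\,d\mu$. A
\emph{factor map} is a continuous equivariant surjection between systems.

A system $(Y,G)$ is \emph{equicontinuous} if the maps $y\mapsto gy$ ($g\in G$)
form an equicontinuous family. We may then take its metric $d_Y$ to be
$G$-invariant, by passing to $\sup_g d_Y(gy,gy')$. The \emph{maximal
equicontinuous factor (MEF)} of $(X,G)$ is an equicontinuous system $(\T,G)$
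together with a factor map $\pi\colon X\to\T$ through which every factor map from
$X$ onto an equicontinuous system factors. This determines it up to conjugacy.

A factor map $h\colon X\to Y$ is a \emph{topo-isomorphy}, and $(X,G)$ is a
\emph{topo-isomorphic extension} of $(Y,G)$, if for each invariant measure $\mu$
on $X$ there are Borel sets $M\subseteq X$ and $N\subseteq Y$ such that $\mu(M)=1$
and $h\colon M\to N$ is a bijection with Borel inverse. In this situation, $N$
automatically has full measure for the push-forward $h(\mu)$, and the bijection
is measure preserving.

Finally, for a continuous function $\varphi$ on $X\times X$ and a compact set
$F\subseteq G$ with $|F|>0$, put
\[
  A_F\varphi(x,x')=\frac1{|F|}\int_F\varphi(tx,tx')\,dm(t).
\]
The \emph{Weyl pseudometric} is
\[
  D(x,x')=\sup_{(F_n)}\ \limsup_{n\to\infty}A_{F_n}d(x,x'),
\]
where $(F_n)$ ranges over all Følner sequences. The system $(X,G)$ is
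\emph{(Weyl-) mean equicontinuous} if for each $\eps>0$ there is $\delta>0$ such
that $d(x,x')<\delta$ implies $D(x,x')<\eps$.

\subsection{Main result}

We prove the following statement. The system need not be minimal or uniquely
ergodic, and the group need not be unimodular or second countable.

\begin{theorem}[{Structure theorem, \cite[Theorem~1.1]{FGL22}}]\label{thm:main}
For every system $(X,G)$, the following are equivalent.
\begin{itemize}
\item[(i)] $(X,G)$ is mean equicontinuous.
\item[(ii)] $(X,G)$ is a topo-isomorphic extension of its MEF $(\T,G)$.
\end{itemize}
\end{theorem}

Let us compare our proof with the earlier ones. The main change concerns
(i)$\Rightarrow$(ii). The proofs in \cite{DG16,QZ20,FGL22} all follow the route of
\cite{LTY15}. One disintegrates $\mu$ over $\T$, forms the relative product
measure and uses its invariance. The ergodic decomposition and an ergodic theorem
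show that this measure sits on the diagonal. Hence the fibre measures are point
masses, and these are then assembled into a measurable inverse of $\pi$.

We take none of these steps. A finite net for $D$ gives a map $s\colon\T\to X$
which inverts $\pi$ up to a small error in $D$. A single averaging shows that
some conjugate $y\mapsto t\,s(t^{-1}y)$ inverts $\pi$ up to a small $\mu$-mean
error in the original metric $d$. The inverse of $\pi$ is a pointwise limit of
such maps. We are not aware of this argument in the literature on mean
equicontinuity, but it has relatives. Moving a section by the dynamics is the
classical way to obtain invariant graphs and to lift invariant measures when
fibres are contracted, see \cite{Sta99,Klo21}. Finite covers by balls of averaged
metrics are used to detect discrete spectrum in \cite{HLTXY21}.

For (ii)$\Rightarrow$(i), the proof in \cite{FGL22} splits $X$ into uniquely
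ergodic pieces, approximates continuous functions in $L^2$ on two pieces at a
time, glues the approximations, and applies the uniform ergodic theorem. The proof
in \cite{DG16} rests on Lusin's Theorem and unique ergodicity. We follow instead
an idea of Qiu and Zhao \cite{QZ20} and consider limits of empirical measures on
$X\times X$ (for amenable groups, compare also \cite{HL26}). They analyse the
limit by means of the unique ergodicity of minimal equicontinuous systems. We
replace this analysis by one application of the hypothesis to the mean of the two
marginals. Applying the hypothesis to a mean of two measures is a device taken
from \cite[Proposition~3.1]{FGL22}.

The two auxiliary facts we need, Lemma~\ref{lem:basic} and
Proposition~\ref{prop:mef}, are standard. The invariance of $D$ and the
description of the MEF appear in \cite[Section~3.3]{FGL22}, and
Lemma~\ref{lem:basic}~(b) is the Krylov--Bogolyubov argument. We prove them as
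well, so that the proof of Theorem~\ref{thm:main} relies on none of the papers
cited.

\section{Preliminaries on Følner averages}

Recall that the measures on a compact metric space form a compact metrizable
space in the weak-* topology, and that the invariant ones form a closed subset.

\begin{lemma}\label{lem:basic}
Let $(X,G)$ be a system and $x,x'\in X$.
\begin{itemize}
\item[(a)] $D(gx,gx')=D(x,x')$ for all $g\in G$.
\item[(b)] If $D(x,x')>\eps$, then the orbit closure of $(x,x')$ carries an
invariant measure $\lambda$ with $\lambda(d)\ge\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Right translation by $g$ multiplies $m$ by a constant. Hence
$A_Fd(gx,gx')=A_{Fg}d(x,x')$, and $(F_ng)$ is a Følner sequence if and only if
$(F_n)$ is one.

(b) Subsequences of Følner sequences are Følner. So we can choose $(F_n)$ such
that $A_{F_n}d(x,x')>\eps$ for all $n$ and such that the measures
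$\varphi\mapsto A_{F_n}\varphi(x,x')$ converge. Their limit $\lambda$ is carried
by the orbit closure and satisfies $\lambda(d)\ge\eps$. It is invariant because
\[
  |A_{F_n}(\varphi\circ g)-A_{F_n}\varphi|
  \le\|\varphi\|_\infty\,\frac{|gF_n\triangle F_n|}{|F_n|}\longrightarrow0
  \qquad(g\in G).\qedhere
\]
\end{proof}

\section{Topo-isomorphic extensions of equicontinuous systems}

The two directions of Theorem~\ref{thm:main} are
Theorem~\ref{thm:iso-to-mean} and Theorem~\ref{thm:mean-to-iso}. Their proofs are
independent of each other. The last subsection contains complements which the
proof does not need.

\subsection{From topo-isomorphy to mean equicontinuity}

Here, the maximality of the equicontinuous factor plays no role.

\begin{theorem}\label{thm:iso-to-mean}
Let $h\colon X\to Y$ be a topo-isomorphy onto an equicontinuous system with
invariant metric $d_Y$, and put $\rho(x,x')=d_Y(hx,hx')$. For each $\eps>0$ there
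is $\eta>0$ such that $\rho(x,x')<\eta$ implies $D(x,x')\le\eps$. In particular,
$(X,G)$ is mean equicontinuous.
\end{theorem}

\begin{proof}
Let $\lambda$ be an invariant measure on $X\times X$, with marginals $\mu_1$ and
$\mu_2$. As $\mu=\frac12(\mu_1+\mu_2)$ is invariant, $h$ is injective on a Borel
set $M$ with $\mu(M)=1$. Then $\mu_1(M)=\mu_2(M)=1$, so $\lambda(M\times M)=1$. On
$M\times M$, the function $\rho$ is positive wherever $d$ is. Therefore
\begin{equation}\label{eq:positive}
  \lambda(d)>0\quad\Longrightarrow\quad\lambda(\rho)>0.
\end{equation}

The invariant measures $\lambda$ with $\lambda(d)\ge\eps$ form a compact (possibly
empty) set $K$. By \eqref{eq:positive} and the continuity of $\rho$, there is
$\eta>0$ with $\lambda(\rho)\ge\eta$ for all $\lambda\in K$.

If $D(x,x')>\eps$, then by Lemma~\ref{lem:basic}~(b) the orbit closure of $(x,x')$
carries some $\lambda\in K$. Being continuous and invariant, $\rho$ is constant on
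this orbit closure, so $\rho(x,x')=\lambda(\rho)\ge\eta$. This proves the first
assertion. The second follows since $h$ is uniformly continuous.
\end{proof}

\begin{remark}
The measure $\frac12(\mu_1+\mu_2)$ is in general not ergodic. Some use of
non-ergodic measures is unavoidable, as the example in \cite[Figure~1]{FGL22}
shows.
\end{remark}

\subsection{From mean equicontinuity to topo-isomorphy}

We begin by identifying the MEF.

\begin{proposition}\label{prop:mef}
If $(X,G)$ is mean equicontinuous, then its MEF is the quotient
$\pi\colon X\to\T=X/\{D=0\}$, with the metric $d_\T(\pi x,\pi x')=D(x,x')$.
\end{proposition}

\begin{proof}
Mean equicontinuity says that $\pi$ is uniformly continuous, so $(\T,d_\T)$ is
compact. By Lemma~\ref{lem:basic}~(a), the rule $g\pi(x)=\pi(gx)$ defines an
action by isometries. Its orbit maps are continuous, so it is jointly continuous.
Thus $(\T,G)$ is an equicontinuous factor.

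Let $h\colon X\to Y$ be any factor map onto an equicontinuous system, with
invariant metric $d_Y$. If $D(x,x')=0$, then $\inf_t d(tx,tx')=0$, and the uniform
continuity of $h$ gives $d_Y(hx,hx')=\inf_t d_Y(h(tx),h(tx'))=0$. Hence
$h=p\circ\pi$ for an equivariant surjection $p$. This map is continuous because
$\pi$ is a continuous surjection between compact metric spaces.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:approx}
Let $(X,G)$ be mean equicontinuous, $\mu$ an invariant measure on $X$ and
$\eps>0$. Then there is a Borel map $\sigma\colon\T\to X$ with finitely many
values such that
\[
  \int_X d\bigl(x,\sigma(\pi x)\bigr)\,d\mu(x)<\eps.
\]
\end{lemma}

\begin{proof}
Cover $(\T,d_\T)$ by finitely many open $\eps$-balls, with centres
$\pi a_1,\dots,\pi a_r$. Put $s(y)=a_i$, where $i$ is the index of the first ball
containing $y$. Then $s$ is Borel and
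\[
  D\bigl(x,s(\pi x)\bigr)<\eps\qquad\text{for all }x\in X.
\]
For $t\in G$, let $s_t(y)=t\,s(t^{-1}y)$. Since $\mu$ is invariant, we may
substitute $tx$ for $x$ to get
\[
  E(t):=\int_X d\bigl(x,s_t(\pi x)\bigr)\,d\mu(x)
       =\int_X d\bigl(tx,t\,s(\pi x)\bigr)\,d\mu(x).
\]
The last integrand is bounded. It is jointly measurable in $(t,x)$, as it equals
the continuous function $d(tx,ta_i)$ on $G\times\{s\circ\pi=a_i\}$. Along any
Følner sequence, Fubini's Theorem and Fatou's Lemma (for uniformly bounded
functions) therefore give
\begin{align*}
  \limsup_{n\to\infty}\frac1{|F_n|}\int_{F_n}E(t)\,dm(t)
  &=\limsup_{n\to\infty}\int_X A_{F_n}d\bigl(x,s(\pi x)\bigr)\,d\mu(x)\\
  &\le\int_X D\bigl(x,s(\pi x)\bigr)\,d\mu(x)<\eps.
\end{align*}
Hence $E(t)<\eps$ for some $t\in G$, and we take $\sigma=s_t$.
\end{proof}

\begin{theorem}\label{thm:mean-to-iso}
If $(X,G)$ is mean equicontinuous, then $\pi\colon X\to\T$ is a topo-isomorphy.
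\end{theorem}

\begin{proof}
Let $\mu$ be invariant, and let $\sigma_k$ be given by Lemma~\ref{lem:approx} for
$\eps=2^{-k}$. The function $\sum_k d(x,\sigma_k(\pi x))$ is integrable, hence
finite almost everywhere. So the Borel set
\[
  M=\{x\in X: \sigma_k(\pi x)\to x\}
\]
has $\mu(M)=1$. Put
\[
  N=\{y\in\T: \sigma(y):=\lim_{k\to\infty}\sigma_k(y)\text{ exists and }
  \pi\sigma(y)=y\}.
\]
A sequence of Borel maps into a compact metric space converges on a Borel set (by
the Cauchy criterion), and its limit is Borel there. So $N$ and
$\sigma\colon N\to X$ are Borel. If $x\in M$, then $\pi x\in N$ and
$\sigma(\pi x)=x$. If $y\in N$, then $x=\sigma(y)$ satisfies $\pi x=y$ and hence
lies in $M$. Thus $\pi\colon M\to N$ is a bijection with Borel inverse $\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Further consequences and an example}

It is also shown in \cite[Section~3.2]{FGL22} that the MEF is the only
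equicontinuous system of which $(X,G)$ can be a topo-isomorphic extension. This
follows at once from the above.

\begin{corollary}
If $h\colon X\to Y$ is a topo-isomorphy onto an equicontinuous system, then
$h=p\circ\pi$ for a conjugacy $p\colon\T\to Y$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:iso-to-mean}, $(X,G)$ is mean equicontinuous and $hx=hx'$
implies $D(x,x')=0$. So the factor map $p$ from the proof of
Proposition~\ref{prop:mef} is injective.
\end{proof}

\begin{remark}
The same arguments show that an arbitrary factor map $h\colon X\to Y$ is a
topo-isomorphy if and only if $D(x,x')=0$ whenever $hx=hx'$. For countable $G$,
this is \cite[Theorem~8.1]{Hau24}.

Indeed, suppose $h$ is a topo-isomorphy. The implication \eqref{eq:positive} does
not require $d_Y$ to be invariant. If $hx=hx'$, then $\rho$ vanishes on the orbit
closure of $(x,x')$, so Lemma~\ref{lem:basic}~(b) forces $D(x,x')=0$. For the
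converse, recall that a continuous surjection between compact metric spaces has a
Borel right inverse \cite[Chapter~I, Section~4]{Par67}. If $s$ is such a right
inverse of $h$, then $D(x,s(hx))=0$ for all $x$. With this $s$, the computation in
Lemma~\ref{lem:approx} gives Borel maps $\sigma\colon Y\to X$ of arbitrarily small
mean error, which is all that the proof of Theorem~\ref{thm:mean-to-iso} uses.
\end{remark}

We close with the simplest case in which the conjugation in
Lemma~\ref{lem:approx} is visible.

\begin{example}
Let $\Z$ act by translation on its one-point compactification
$X=\Z\cup\{\infty\}$. Then $D\equiv0$, the MEF is a single point, and the only
invariant measure is $\delta_\infty$. The map $s$ with value $0$ inverts $\pi$
without any error in $D$, but it misses the support of the measure. Its conjugate
$s_t$ has value $t$, and these conjugates converge to the measurable inverse of
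$\pi$ as $t\to\infty$.
\end{example}

\end{document}
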